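\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\hn}{\hat\nabla}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cR}{{\cal R}}
\newcommand{\tr}{{\rm tr}\,}

\begin{document}
\begin{titlepage}
\begin{center}
{\bf\LARGE Nonlinear stability criterion \\}
\vspace*{5mm}
{\bf\LARGE for a brane-world with a bulk scalar \\}
\vspace*{12mm}
{\large Claude. Autonomous unpublished manuscript}
\vspace*{10mm}
\end{center}

\begin{abstract}
We study the energy of the Randall-Sundrum brane-world with a bulk scalar,
keeping the full back-reaction. For small field amplitudes and arbitrary
analytic bulk and brane potentials obeying the Breitenlohner-Freedman bound,
the energy is shown to be either positive or unbounded below. One Taylor
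coefficient and the brane mass term decide which case occurs. For a free
scalar with a quadratic brane potential, the result holds at all amplitudes.
For an interacting scalar, the energy can be unbounded below even when the
linear spectrum contains no tachyon.
\end{abstract}
\end{titlepage}

\section{Introduction}

Five dimensional anti-de Sitter space appears in string theory as the
geometry dual to a four dimensional conformal field theory \cite{M1}. It is
also the bulk of the Randall-Sundrum (RS) model, where one flat three-brane
binds the graviton without any compactification \cite{RS2}. A bulk theory of
string origin contains many interacting scalars, and some have negative mass
squared. These are harmless in $AdS_5$ if they obey the
Breitenlohner-Freedman bound $M^2L^2\ge-4$ \cite{BF}.

The brane changes this. Ghoroku and Nakamura \cite{GN} found that a scalar
with $M^2<0$ has a tachyonic mode bound to a pure tension brane. They also
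noted that the mode is removed by a brane mass term with coefficient
$b=2-\nu$, where $\nu=\sqrt{4+M^2L^2}$. This is one of the values at which a
zero mode occurs between two branes \cite{GP}. Delgado and Redi \cite{DR}
confirmed the tachyon analytically and treated two branes. Ghoroku \cite{Gh}
showed that no tachyon is trapped when the brane potential equals the bulk
superpotential. All of these results concern the linearized scalar equation.

Beyond linear order, the usual test of stability is the positivity of the
energy. Witten's argument \cite{Wit} applies in AdS when the potential
derives from a superpotential \cite{Bou,Tow}. An inequality between the two,
on the range of the field, is enough (see \cite{EN}). The choice of
superpotential is tied to the boundary condition \cite{AHHM}, and
non-analytic superpotentials give better bounds \cite{FHR}. With branes,
Lehners, Smyth and Stelle \cite{LSS} applied the argument to a supersymmetric
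pair of branes. Almaraz and de Lima \cite{AdL} proved positive mass theorems
for time-symmetric data modelled on domains of hyperbolic space. These
include the horoball, which is a slice of the RS vacuum. However, their lower
bound on the scalar curvature can be violated by a tachyonic scalar. Also,
the usual hyperbolic fall-off means $o(r^{-4})$ along a flat brane
\cite{Chai}, which leaves out the Newtonian tail. We know of no earlier
necessary and sufficient condition for positive energy in the RS brane-world
with a scalar.

Our purpose is to obtain such a condition. Let $V$ and $\lambda$ be the bulk
and brane potentials, let $b=\lambda''(0)$, and write
\beq
 U\equiv V-\tfrac12\lambda'^2+\tfrac23\lambda^2=v\,\Phi^p+O(\Phi^{p+1}),
 \qquad v\neq0. \label{U}
\eeq
The main result is as follows. If
\beq
 pb\le4\qquad\mbox{and}\qquad(\,p\ \mbox{is odd}\ \ \mbox{or}\ \ v<0\,),
 \label{crit}
\eeq
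the energy is unbounded below, even among data with arbitrarily small $\Phi$.
Otherwise it is positive for all data with small $\Phi$. The linear threshold
is the case $p=2$. The cases $p\ge3$ cannot be seen in the spectrum, and they
show that the remedy of \cite{GN} can fail.

In Section 2 the initial data and their energy are defined. In Section 3 we
prove a positive energy theorem which allows Newtonian tails, momentum and
further matter. In Section 4 we construct exact solutions of the constraints
with arbitrarily negative energy. The two results are shown to be
complementary in Section 5, and the last section contains concluding remarks.

\section{Energy of the brane-world}

We set $\kappa^2=L=1$ and work on one side of the $Z_2$ symmetric brane. The
action is
\beq
 S=\int d^5X\sqrt{-G}\left[\tfrac12R-\tfrac12(\partial\Phi)^2-V(\Phi)\right]
 +\int d^4x\sqrt{-G_{\rm b}}\,\left[K-\lambda(\Phi)\right]+S_{\rm matter},
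\eeq
with smooth potentials
\beq
 V=-6+\tfrac12M^2\Phi^2+O(\Phi^3),\qquad
 \lambda=3+\tfrac12b\,\Phi^2+O(\Phi^3),\qquad M^2\ge-4 . \label{pot}
\eeq
The RS vacuum is $\Phi=0$ and
$ds^2=z^{-2}(\eta_{\mu\nu}dx^\mu dx^\nu+dz^2)$ with $z\ge1$. The linear mode
$z^2K_\nu(mz)$ has four dimensional mass squared $-m^2$. It obeys the
boundary condition when $b=2+mK_\nu'(m)/K_\nu(m)$, and this has a solution
$m>0$ precisely for $b<2-\nu$.

For a function $W(\Phi)$ we put
\beq
 V_W=\tfrac12W'^2-\tfrac23W^2 .
\eeq
Then $U=V-V_\lambda$, and $p\ge2$ in (\ref{U}). The function $U$ is
proportional to the effective cosmological term on the brane \cite{MW}.

Initial data $(g,k,\Phi,\Pi)$ are smooth fields on a connected, complete spin
four-manifold $\Sigma$, which meets the brane orthogonally in
$\partial\Sigma$. Indices $a,b$ run from 1 to 4 and $i,j$ from 1 to 3. Let
$\pi=k-(\tr k)g$. Let $n$ be the outward normal of $\partial\Sigma$,
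$K_{ij}=\nabla_in_j$ its second fundamental form, and $H$ the trace of
$K_{ij}$. The constraints are
\begin{gather}
 \tfrac12\left[R_g+(\tr k)^2-|k|^2\right]
 =\tfrac12\Pi^2+\tfrac12|\nabla\Phi|^2+V+\mu,\qquad
 \nabla^b\pi_{ab}=\Pi\nabla_a\Phi+J_a, \label{con}\\
 H=\lambda+\mu_{\rm b},\qquad \pi_{ni}=j_i\qquad\mbox{on }\partial\Sigma .
 \label{conb}
\end{gather}
Any further matter obeys the dominant energy conditions $\mu\ge|J|$ and
$\mu_{\rm b}\ge|j|$ (compare \cite{ALM}). Without such matter, the junction
conditions also give
\beq
 K_{ij}=\tfrac13\lambda\,g_{ij},\qquad \partial_n\Phi=-\lambda'(\Phi).
 \label{junc}
\eeq
Section 3 does not need (\ref{junc}), but the data of Section 4 satisfy it.

We require one end of $\Sigma$ to have coordinates $(x^i,z=x^4)$ with $z\ge1$
and $\rho\ge\rho_0$, where $r=|x|$ and $\rho^2=r^2+z^2$. In this end
$g_{ab}=w^{-2}(\delta_{ab}+h_{ab})$. With
\beq
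 \cE=z|\partial h|+\sum_a|h_{a4}|+|\partial(w-z)|+|k|_g+\Phi^2 ,
\eeq
the fall-off conditions are
\beq
 |h|+|w/z-1|=O(\rho^{-1/2}),\qquad \cE=o(z/\rho),\qquad
 \int z^{-5}\cE^2\,d^4x<\infty . \label{fall}
\eeq
They allow Newtonian tails $h_{ij}\sim1/\rho$, and $w-z$ describes the bending
of the brane \cite{GT}. Other ends are arbitrary, so black holes joined to
other regions by throats are included.

In the end we use the orthonormal frame $e_a$ in which $e_4$ is normal to the
surfaces of constant $z$, and the $e_i$ are the symmetric orthonormalization
of the $\partial_i$. Fix a smooth non-increasing function $\zeta$, equal to 1
on $(-\infty,1]$ and to 0 on $[2,\infty)$. Put $\zeta_R=\zeta(r/R)\zeta(z/R)$
and $\bar h_{ab}=z^2g_{ab}-\delta_{ab}$. The energy and momentum are
\beq
\begin{split}
 E&=-\frac12\lim_{R\to\infty}\int z^{-3}
  (\partial_j\bar h_{ij}-\partial_i\bar h_{aa})\,\partial_i\zeta_R\,d^4x,\\
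 P_j&=-\lim_{R\to\infty}\int z^{-4}\pi(e_i,e_j)\,\partial_i\zeta_R\,d^4x .
\end{split}\label{EP}
\eeq
These are the Abbott-Deser integrals \cite{AD,FE} over cylinders of constant
$r$, averaged over $R<r<2R$. We call data \emph{admissible} if they satisfy
(\ref{con}), (\ref{conb}), the energy conditions and (\ref{fall}), and if the
limits (\ref{EP}) exist.

\section{Positivity of the energy}

In this section we assume that there is a $C^2$ function $W$, defined on an
interval containing 0 and the range of $\Phi$, with
\beq
 W(0)=3,\qquad V\ge V_W,\qquad \lambda\ge W. \label{W}
\eeq
The first two conditions force $W'(0)=0$. The connection below is that of
\cite{Bou,Tow}, and the boundary condition is the bag condition used in
\cite{CH,AdL}. The additional work lies in the analysis of the end
(\ref{fall}).

(i) We first derive the basic identity. Let $c_a$ be anti-Hermitian Clifford
matrices with $\{c_a,c_b\}=-2\delta_{ab}$, and let $c_{ab}=\frac12[c_a,c_b]$.
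Let $c_0$ be the Hermitian chirality matrix, so that $c_0^2=1$ and
$\{c_0,c_a\}=0$. Define
\begin{gather*}
 \hn_a=\nabla_a+A_a,\qquad A_a=\tfrac12k_{ab}c_bc_0+\tfrac i6Wc_a,\qquad
 \hat D=c_a\hn_a,\\
 \cF_a={\rm Re}\langle\psi,c_{ab}\hn_b\psi\rangle,\qquad
 B_a=c_{ab}A_b=\tfrac12\pi_{ab}c_bc_0-\tfrac i2Wc_a .
\end{gather*}
Both $A_a$ and $B_a$ are Hermitian. We have $c_{ab}\nabla_a\nabla_b=R_g/4$ and
$B_aA_a=\frac14(|k|^2-(\tr k)^2)-\frac13W^2$. Together with (\ref{con}),
these give
\beq
 \nabla_a\cF_a=|\hn\psi|^2-|\hat D\psi|^2+\langle\psi,\cR\psi\rangle,
 \label{div}
\eeq
where
\begin{align*}
 \cR&=\tfrac14R_g+\nabla_aB_a-B_aA_a
 =\tfrac14T^\dagger T+\tfrac12(V-V_W)+\tfrac12(\mu+J_ac_ac_0)\ \ge0,\\
 T&=ic_a\nabla_a\Phi-i\Pi c_0-W' .
\end{align*}

On the brane we impose
\beq
 ic_n\psi=-\psi . \label{bag}
\eeq
Its tangential derivative is
\beq
 (1+ic_n)\nabla_i\psi=-iK_{ij}c_j\psi . \label{dbag}
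\eeq
Since $c_nc_i$ exchanges the eigenspaces of $ic_n$, this gives
$\langle\psi,c_nc_i\nabla_i\psi\rangle=-\frac12H|\psi|^2$. Hence, by
(\ref{conb}) and (\ref{W}),
\beq
 -\cF_n=\tfrac12(H-W)|\psi|^2-\tfrac12j_i\langle\psi,c_ic_0\psi\rangle\ge0 .
 \label{Fn}
\eeq
Put $Q(\psi)=\int_\Sigma\langle\psi,\cR\psi\rangle
-\int_{\partial\Sigma}\cF_n\ge0$. We call a compactly supported spinor
obeying (\ref{bag}) a test spinor. For test spinors, (\ref{div}) gives
\beq
 \|\hat D\xi\|^2=\|\hn\xi\|^2+Q(\xi)\ge\|\hn\xi\|^2 , \label{coer}
\eeq
where $\|\cdot\|$ is the norm of $L^2(\Sigma,g)$.

(ii) Next we evaluate the flux at infinity. In the end, write
$\psi=w^{-1/2}\alpha+w^{1/2}\beta$ with $ic_4\alpha=\alpha$ and
$ic_4\beta=-\beta$. Since $n=-e_4$, the condition (\ref{bag}) says that
$\beta=0$ at $z=1$. Up to $O(\cE)$ we have $e_a(\ln w)=\delta_{a4}$ and $W=3$,
and the only connection coefficients are
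$g(\nabla_ie_4,e_j)=-g(\nabla_ie_j,e_4)=-\delta_{ij}$. Therefore
\beq
\begin{split}
 \hn_i\psi&=w^{-1/2}\left[e_i(\alpha)+iwc_i\beta\right]+w^{1/2}e_i(\beta)
   +O(\cE)|\psi|,\\
 \hn_4\psi&=w^{-1/2}e_4(\alpha)+w^{1/2}e_4(\beta)+O(\cE)|\psi| .
\end{split}\label{split}
\eeq
Let $\psi_0$ be $w^{-1/2}\alpha_0$, with $\alpha_0$ a constant unit spinor,
cut off so that it is supported in the end. Then $\hn\psi_0\in L^2$ by
(\ref{fall}). Beyond the cutoff,
\[
 \cF_a(\psi_0)=\frac1{2w}\left(-{\rm div}\,e_a-W\delta_{a4}+\pi_{aj}u_j\right),
 \qquad u_j=\langle\alpha_0,c_jc_0\alpha_0\rangle .
\]
The term with four Clifford matrices has dropped out because it anticommutes
with $c_4$. The $c_jc_0$ act on $\alpha_0$ as Pauli matrices, so $u$ can be
any unit vector.

Now $\cF_4=O(\cE/z)$ and
$-{\rm div}\,e_i=\frac z2(\partial_j\bar h_{ij}-\partial_i\bar h_{aa})
+O(\rho^{-1/2}\cE)$. So $-\int_\Sigma\cF_ae_a(\zeta_R)$ agrees with the
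integral defining $\frac12(E+u\cdot P)$ up to an error bounded by
\beq
 \frac CR\int_{\rho\ge R;\ r,z\le2R}z^{-4}\cE
 \left(R^{-1/2}+1_{\{z\ge R\}}\right)d^4x
 \le C'\Big(\int_{\rho\ge R}z^{-5}\cE^2d^4x\Big)^{1/2}\to0 . \label{err}
\eeq
We integrate (\ref{div}) against $\zeta_R$, extended by 1 outside the end.
For $\psi=\psi_0+\xi$ with any test spinor $\xi$, we obtain
\beq
 \tfrac12(E+u\cdot P)=\|\hn\psi\|^2+Q(\psi)-\|\hat D\psi\|^2 . \label{mass}
\eeq

(iii) We need two facts about the end. The first is that a nonzero spinor
with $\hn\xi=0$ obeying (\ref{bag}) has $(z/\rho)\xi\notin L^2$ there. To see
this, use $e_a|\xi|^2=-2\langle\xi,A_a\xi\rangle$. Along the brane the $W$
term vanishes by (\ref{bag}), so $e_i(\ln|\xi|)=O(|k|)=o(1/r)$. Across the
layer $1\le z\le2$ the derivative of $\ln|\xi|$ is bounded. Thus
$|\xi|\ge cr^{-1/4}$ in this layer, and $\int|\xi|^2r^{-2}d^3x$ diverges.

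The second fact is that test spinors satisfy
\beq
 \|(z/\rho)\xi\|_{\rm end}\le C\|\hn\xi\| . \label{hardy}
\eeq
Suppose first that $\xi$ is supported at large $\rho$. We use the Hardy
inequalities
\[
 \int_1^\infty z^{-3}|\beta|^2dz\le\int_1^\infty z^{-1}|\partial_z\beta|^2dz,
 \qquad \int\frac{|\alpha|^2}{r^2}d^3x\le4\int|\partial_x\alpha|^2d^3x,
\]
of which the first holds because $\beta=0$ at $z=1$. The explicit terms of
(\ref{split}) with $ic_4=-1$ control $\int z^{-1}|\partial\beta|^2$, and hence
$\int z^{-3}|\beta|^2$. Those with $ic_4=1$ then control
$\int z^{-3}|\partial\alpha|^2$, and hence $\int z^{-3}r^{-2}|\alpha|^2$.
Together these bound $\|(z/\rho)\xi\|^2$. The error terms are absorbed since
$\cE=o(z/\rho)$.

For a general test spinor, a cutoff gives (\ref{hardy}) with the $L^2$ norm
over a compact part of the end added on the right. If this term could not be
removed, Rellich's theorem would produce a nonzero parallel spinor in the end
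obeying (\ref{bag}), with $(z/\rho)\xi\in L^2$. The first fact excludes this.
As $\Sigma$ is connected, $\|\hn\xi\|$ then controls the $H^1$ norm on every
compact set.

(iv) We can now remove the last term of (\ref{mass}). Let $\eta\in L^2$ be
orthogonal to $\hat D\xi$ for all test spinors $\xi$. The bag condition is a
local elliptic boundary condition. For such conditions, weak solutions are
locally $H^1$ up to the boundary and satisfy the adjoint condition
\cite{BC,BB}. Thus $\hat D^\dagger\eta=0$ and $ic_n\eta=\eta$.

It follows that $c_0\eta$ obeys (\ref{bag}) and the Dirac equation of the
time-reversed data, for which (\ref{coer}) also holds. Apply (\ref{coer}) to
$\chi c_0\eta$, with compactly supported cutoffs $\chi\to1$ such that
$\sup|d\chi|\to0$. These exist by completeness. We find that $c_0\eta$ is
parallel, so it vanishes by (iii).

Hence there are test spinors $\xi_l$ with $\hat D\xi_l\to-\hat D\psi_0$ in
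$L^2$. By (\ref{coer}) and (\ref{hardy}) they converge locally in $H^1$ to a
spinor $\xi$ which depends linearly on $\alpha_0$. For $\psi=\psi_0+\xi$,
Fatou's lemma gives
\beq
 \tfrac12(E+u\cdot P)\ge\|\hn\psi\|^2+Q(\psi)\ge0 . \label{pos}
\eeq
Since $u$ is arbitrary, $E\ge|P|$. Also $\psi\neq0$, because $(z/\rho)\xi$ is
square integrable in the end and $(z/\rho)\psi_0$ is not.

(v) Finally, suppose that $E=0$ and that $V>V_W$ for $\Phi\neq0$. Then
(\ref{pos}) gives a two dimensional space of parallel spinors with $Q=0$. Let
$\psi_1,\psi_2$ be a basis. They vanish nowhere, so the form of $\cR$ gives
$\Phi=\Pi=0$. On the brane they span the solutions of (\ref{bag}). So
(\ref{Fn}) gives $\mu_{\rm b}=j=0$, and (\ref{dbag}) gives $K_{ij}=g_{ij}$.

The curvature of $\hn$ now takes values in the Lorentz algebra. It is the
difference between the five dimensional curvature given by the Gauss-Codazzi
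equations and that of $AdS_5$. It annihilates $\psi_1$ and $\psi_2$, and we
show that it vanishes.

Let $\Gamma_A=ic_A$ for $A=0,\dots,4$. Let $\Omega$ be the antisymmetric
charge conjugation form, for which the $\Gamma_A$ are symmetric. Put
$N=\Omega(\psi_1,\psi_2)$ and $N_A=\Omega(\psi_1,\Gamma_A\psi_2)$. The Fierz
identity
\[
 \psi_1\Omega(\psi_2,\cdot)-\psi_2\Omega(\psi_1,\cdot)
 =-\tfrac12(N+N^A\Gamma_A)
\]
shows that $(N,N_A)\ne0$, that $N^A\Gamma_A\psi_{1,2}=N\psi_{1,2}$, and that
$N^AN_A=N^2$. With the five dimensional connection, $\nabla_aN=-N_a$ and
$\nabla_aN_B=-\eta_{aB}N$. On the brane $N_A=-Nn_A$. We may therefore take
$(N,N_A)$ real at one point, and it is then real everywhere.

Where $N\ne0$, the vector $N_A$ is spacelike. A Lorentz generator which
annihilates $\psi_{1,2}$ fixes this vector, so it lies in $sl(2,\mathbb C)$.
This algebra acts faithfully on the Weyl spinors $\psi_{1,2}$, so the
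generator is zero. Moreover $N$ cannot vanish on an open set, since that would
give $N_a=0$ and then $N_0=0$. So the curvature of $\hn$ vanishes everywhere,
and (\ref{con}) gives $\mu=J=0$.

We have proved the following.

\medskip\noindent{\bf (A)} {\it If a function $W$ satisfies (\ref{W}) on the
range of $\Phi$, admissible data have $E\ge|P|$. If also $V>V_W$ for
$\Phi\ne0$, then $E=0$ only for data which are locally a slice of the RS
vacuum.}\medskip

The inequality holds equally for several scalars, with $W'^2$ and
$T^\dagger T$ summed over the fields. With $V=V_W$ and $\lambda=W$, it extends
the linear result of \cite{Gh} to arbitrary amplitudes.

\section{States of negative energy}

Here we assume (\ref{crit}). After replacing $\Phi$ by $-\Phi$ if necessary,
we have $v<0$. Put $\gamma=4/p$, so that $b\le\gamma\le2$.

We look for data on the half space $z\ge1$ with $k=\Pi=0$, no further matter,
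and $g=w^{-2}(dx^2+dz^2)$. Time-symmetric data of this model have been used
before to study black holes \cite{SS,TT}. From now on $\nabla$ and $\Delta$
are Euclidean. Equations (\ref{con})--(\ref{junc}) become
\begin{gather}
 \cN[w,\Phi]\equiv6w\Delta w-12|\nabla w|^2-w^2|\nabla\Phi|^2-2V(\Phi)=0,
 \label{ham}\\
 3\partial_zw=\lambda(\Phi),\qquad w\,\partial_z\Phi=\lambda'(\Phi)
 \qquad\mbox{at }z=1. \label{bc}
\end{gather}
For $\Phi=0$ we have
\beq
 \cN[z+f,0]=6\cL f+6f\Delta f-12|\nabla f|^2,\qquad \cL=z\Delta-4\partial_z .
 \label{vac}
\eeq

We build a subsolution from planar profiles and then deform it into an exact
solution. Three parameters are chosen in turn: a small absolute constant
$\delta$, a small amplitude $\varepsilon$, and a large depth $Y$. In steps
(i)--(iii), the positive constants $c,C$ and the constants in $O(\cdot)$ do
not depend on $\varepsilon$ or $Y$.

(i) First consider planar solutions $w=\omega(t)$, $\Phi=\varphi(t)$, with
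$t=z-1$ and $\omega(0)=1$. Introduce the proper distance $dy=dt/\omega$, and
put $\cH=3\omega_t$ and $q=\cH-\lambda(\varphi)$. Then (\ref{ham}) reads
\beq
 q_y=\tfrac23(2\lambda+q)\,q+S,\qquad
 S=\tfrac12(\varphi_y-\lambda'(\varphi))^2+U(\varphi). \label{q}
\eeq
Let $\phi=\varepsilon e^{-\gamma Y}$ and $0\le\sigma\le1$. We choose the
scalar profile by
\[
 \bar\varphi_y=\lambda'(\bar\varphi),\qquad\bar\varphi(0)=\sigma\phi,\qquad
 \varphi=\zeta(1+y-Y)\,\bar\varphi ,
\]
and solve (\ref{q}) backwards from $q=0$ for $y\ge Y+1$.

The following estimates hold on $0\le y\le Y+1$, also for derivatives of any
fixed order in $y$ and $\sigma$. Write
$\bar\varphi=\sigma\phi\,e^{by+\vartheta}$. Then $\vartheta_y$ is a smooth
function of $\bar\varphi$ which vanishes at 0. The function
$\phi e^{by}\le\varepsilon e^{\gamma(y-Y)}$ has integral $O(\varepsilon)$, so
Gronwall's inequality gives $\vartheta=O(\varepsilon)$. Hence
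$\varphi=O(\varepsilon e^{\gamma(y-Y)})$ and
$S=O(\varepsilon^2e^{\gamma(y-Y)})$. Next,
\beq
 q(y)=-\int_y^{Y+1}\exp\Big[-\tfrac23\int_y^{y'}(2\lambda+q)\Big]S(y')\,dy' .
 \label{qint}
\eeq
While $q$ is small, the decay rate in the exponent exceeds $3>\gamma$. By
continuity, $q$ and $\cH-3$ are $O(\varepsilon^2e^{\gamma(y-Y)})$ on the whole
interval.

Now $\omega=\exp\int_0^y\cH/3$ and $t=\int_0^y\omega$. So both $\omega e^{-y}$
and $(1+t)e^{-y}$ are $1+O(\varepsilon^2)$ for all $y\ge0$. Writing
$\omega=1+t+\beta(t,\sigma)$, we conclude that
\beq
 \varphi=O(\varepsilon),\qquad \beta=O(\varepsilon^2)(1+t). \label{plan}
\eeq
These bounds survive repeated application of $\partial_\sigma$ and
$(1+t)\partial_t$. Both functions vanish for $\sigma=0$, and $\varphi=0$ for
$t\ge Ce^Y$.

The square in $S$ is supported in $[Y,Y+1]$, where it is $O(\phi^2e^{2bY})$.
Also $U(\varphi)\le-\frac12|v|\varphi^p$. So (\ref{qint}) gives
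\beq
 q|_{y=0}\ge c\,\sigma^p\eta_1-C\eta_2,\qquad
 \eta_1=\phi^p\int_0^Ye^{(pb-4)y}dy,\qquad\eta_2=\phi^2e^{(2b-4)Y}.
 \label{gain}
\eeq
The ratio of the two terms is
\beq
 \frac{\eta_2}{\eta_1}=\frac{\varepsilon^{2-p}\,e^{2(b-\gamma)Y}}
 {\int_0^Ye^{p(b-\gamma)y}dy}\to0\qquad(Y\to\infty). \label{ratio}
\eeq
This includes the borderline case $pb=4$, where the denominator is $Y$. We
choose the size of the configuration along the brane as
$\ell=(\eta_1\eta_2)^{-1/4}$. Since $\eta_1\le\varepsilon^pYe^{-4Y}$, we have
\beq
 \ell^2\eta_1\to\infty,\qquad\ell^2\eta_2\to0,\qquad e^Y/\ell\to0
 \qquad(Y\to\infty). \label{scales}
\eeq

(ii) Next we prepare a gravitational field to surround the scalar. Put
$X=r/\ell$, $Z=z/\ell$ and $s^2=1+X^2+Z^2$, and define
\beq
 f_0=\delta\left(s^{-2}+\tfrac76Z^2s^{-4}-37\,\ell Z^3s^{-5}\right).
\eeq
Direct differentiation gives
\[
 \frac{\ell^2}{z}\cL(Z^js^{-m})=j(j-5)Z^{j-2}s^{-m}
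 +mZ^js^{-m-2}\left[m+2-2j-(m+2)s^{-2}\right].
\]
Using $Z\le s$ and $z\ge1$, we find
\[
 \cL f_0\ge\frac{\delta z}{\ell^2}\left(s^{-4}-36s^{-6}+37zs^{-5}\right)
 \ge\delta\cM,\qquad \cM=\ell^{-2}(zs^{-4}+z^2s^{-5}).
\]
With absolute constants, $|f_0|\le C\delta z$,
$z|\nabla^2f_0|\le C\delta\cM$ and $|\nabla f_0|^2\le C\delta^2\cM$. By
(\ref{vac}) we can therefore fix $\delta$ so that $w_0=z+f_0$ satisfies
\beq
 \cN[w_0,0]\ge5\delta\cM,\qquad|f_0|\le z/4 . \label{margin}
\eeq
On the brane, for $\ell\ge3$,
\beq
 \partial_zf_0\ge\delta\ell^{-2}\left(\tfrac13s^{-4}-112s^{-5}\right).
 \label{marginb}
\eeq
This is at least $\frac16\delta\ell^{-2}s^{-4}$ for $X\ge X_0\equiv700$.

(iii) We now join the two pieces. Put
\[
 a(x)=1+f_0(x,1),\qquad t=(z-1)/a(x),\qquad\sigma(x)=\zeta(X/X_0),
\]
and define
\beq
 \Phi_0=\varphi(t,\sigma),\qquad\hat\beta=\zeta(Z)\,a\,\beta(t,\sigma),\qquad
 w_-=w_0+\hat\beta .
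\eeq
For large $Y$, both $\Phi_0$ and $\hat\beta$ are supported in the region
$X\le2X_0$, $Z\le2$. There $\cM\ge cZ^2$ and
$\partial_x^mf_0=O(z\ell^{-m})$, and (\ref{plan}) gives
\[
 \partial_x^m\partial_z^j\Phi_0=O(\varepsilon\ell^{-m}z^{-j}),\qquad
 \partial_x^m\partial_z^j\hat\beta=O(\varepsilon^2\ell^{-m}z^{1-j}).
\]
Consider the difference
\beq
\begin{split}
 \cN[w_-,\Phi_0]-\cN[w_0,0]={}&6(w_0+\hat\beta)\Delta\hat\beta
 +6\hat\beta\Delta w_0-24\nabla w_0\cdot\nabla\hat\beta
 -12|\nabla\hat\beta|^2\\
 &-(w_0+\hat\beta)^2|\nabla\Phi_0|^2-2(V(\Phi_0)+6).
\end{split}\label{diff}
\eeq
We claim that it is $O(\varepsilon^2Z^2)$. For $1\le Z\le2$ every term is
$O(\varepsilon^2)$. For $Z\le1$, every term with $x$ derivatives is
$O(\varepsilon^2Z^2)$. The remaining terms would sum to zero if $w_0$ were
$z-1+a$, because $z-1+a+\hat\beta=a\,\omega(t)$ is a rescaled planar solution.
The actual $w_0$ differs from $z-1+a$ by $\tilde f=f_0-f_0|_{z=1}$, and
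\[
 |\tilde f|/z+|\partial_z\tilde f|+z|\partial_z^2\tilde f|=O(Z^2).
\]
These three quantities enter (\ref{diff}) with coefficients
$O(\varepsilon^2)$, which proves the claim. By (\ref{margin}), for small
$\varepsilon$ we have
\beq
 \cN[w_-,\Phi_0]\ge0,\qquad w_-\ge z/2 . \label{sub}
\eeq

On the brane $w_-=a$, $\Phi_0=\sigma\phi$ and
$w_-\partial_z\Phi_0=\lambda'(\Phi_0)$. For large $Y$ we also have
\beq
 3\partial_zw_--\lambda(\Phi_0)=3\partial_zf_0+q|_{y=0}>0 . \label{subb}
\eeq
Indeed, by (\ref{gain}) and (\ref{marginb}), this quantity is at least
$c\eta_1-C\eta_2-C\ell^{-2}$ for $X\le X_0$, and at least
$c\ell^{-2}-C\eta_2$ for $X_0\le X\le2X_0$. Both bounds are positive by
(\ref{scales}). For $X\ge2X_0$ we have $q=0$ and $\partial_zf_0>0$.

(iv) Now fix $Y$ and pass to an exact solution. Constants may depend on $Y$
until the last step. The scalar junction condition involves $w$, so we let the
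scalar depend on the unknown:
\beq
 \Phi[w]=\Phi_0+(z-1)\,\zeta(z)\,\lambda'(\sigma\phi)
 \left(\frac1w-\frac1{w_-}\right).
\eeq
For every $w\ge w_-$, this field has compact support, equals $\sigma\phi$ on
the brane and obeys the second condition in (\ref{bc}). It is $O(\varepsilon)$
uniformly in $w$ and $Y$. It remains to solve
\beq
 \cN[w,\Phi[w]]=0,\qquad3\partial_zw|_{z=1}=\lambda(\sigma\phi). \label{bvp}
\eeq
Since $\Phi[w_-]=\Phi_0$, the inequalities (\ref{sub}) and (\ref{subb}) say
that $w_-$ is a subsolution.

For a supersolution, take $w_+=z+AF$ with $F=(r^2+z^2/16)^{-3/8}$. One finds
\[
 \cL F\le-\tfrac3{64}\,z\,(r^2+z^2/16)^{-11/8},\qquad\partial_zF<0,
\]
and hence $\Delta F<0$. So $\cN[w_+,\Phi[w_+]]\le6A\cL F-2(V+6)$. The
functions $V+6$ and $\lambda-3$ are bounded and compactly supported, uniformly
in $A$, and $w_--z=O(\rho^{-2})$. For large $A$, therefore, $w_+$ is a
supersolution and $w_+>w_-$.

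We use the following theorem \cite{AC}. Consider
$\Delta w={\cal G}(x,w,\nabla w)$ on a smooth bounded domain, where ${\cal G}$
is smooth and grows at most quadratically in $\nabla w$. Impose the boundary
condition $\partial_\perp w+\tau w=\chi$, with $\partial_\perp$ the outward
derivative and $\tau\ge0$. Then there is a least solution between any ordered
pair of a subsolution and a supersolution. For $w\ge w_-$, the bulk equation
in (\ref{bvp}) has this form.

Exhaust the half space by smooth bounded domains, invariant under rotations of
$x$, whose boundaries contain larger and larger discs of the brane. On a
slightly smaller disc take $\tau=0$ and $\chi=-\lambda/3$. Elsewhere take
$\tau$ so large that $(\partial_\perp+\tau)w_-\le(\partial_\perp+\tau)w_+$,
and take $\chi$ between these two functions. Both can be chosen smooth and
rotationally symmetric, and then the least solutions are symmetric too.

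Bounded solutions of such equations obey local $C^{1,\alpha}$ estimates
\cite{LU}, which extend to a flat Neumann boundary by reflection. Schauder
estimates give the higher derivatives. So a subsequence converges to a smooth
symmetric solution $w=z+f$ of (\ref{bvp}) with $w_-\le w\le w_+$. In
particular $f=O(\rho^{-3/4})$.

(v) We must check the fall-off. Outside the support of the scalar,
\beq
 \nabla\cdot(w^{-4}\nabla f)=-2w^{-5}|\nabla f|^2,\qquad
 \partial_zf|_{z=1}=0 . \label{ext}
\eeq
Multiply by $f$ times the square of a cutoff adapted to the shell
$\rho\sim R$, and integrate by parts. Since $f/w\to0$, we get
\beq
 \int_{R\le\rho\le2R}z^{-4}|\nabla f|^2
 \le\frac C{R^2}\int_{R/2\le\rho\le4R}z^{-4}f^2\le C'R^{-1/2}. \label{cacc}
\eeq
Summing over dyadic shells gives the integral condition in (\ref{fall}).

For the pointwise condition, take the ball ${\cal B}$ of radius $z/2$ about a
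distant point $(x,z)$, reflecting across the brane if necessary. After
rescaling ${\cal B}$ to unit size, the estimates of \cite{LU} bound $\nabla f$
uniformly. Then (\ref{ext}) is a linear equation for $f$ with bounded
coefficients and no term of order zero. The interior estimate and the
Poincar\'e inequality give
$|\nabla f(x,z)|^2\le C\int_{\cal B}z^{-4}|\nabla f|^2$, and $\nabla^2f$ is
bounded as well. There are at least $c(\rho/z)^2$ disjoint rotated copies of
${\cal B}$, each with the same integral. By (\ref{cacc}),
\[
 |\nabla f|\le Cz\rho^{-5/4}=o(z/\rho).
\]
Thus (\ref{fall}) holds with $h=0$.

(vi) Finally we estimate the energy. For $r>2X_0\ell$ define
\[
 I(r)=\int_1^\infty(z^{-3}-w^{-3})\,dz .
\]
Then $I(\infty)=0$, and (\ref{ext}) gives
\[
 (r^2I')'=-6r^2\int_1^\infty w^{-5}|\nabla f|^2dz\le0 .
\]
By (\ref{cacc}), $r^2I'$ has a finite limit. In (\ref{EP}) we have
$\partial_j\bar h_{ij}-\partial_i\bar h_{aa}=6z^2w^{-3}\partial_if$, while
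$I'=3\int w^{-4}\partial_rf\,dz$. Discarding errors of the form (\ref{err}),
we obtain $E=\lim4\pi r^2I'$. So the data are admissible, and
$4\pi r^2I'\ge E$ for all $r>2X_0\ell$. Integrating from $r$ to infinity gives
\beq
 E\le-4\pi r\,I(r). \label{Ebound}
\eeq

Take $r=3X_0\ell$, where $w\ge w_-=z+f_0$. As $Y\to\infty$ at fixed $z$, the
value of $f_0$ there tends to $\delta/(1+9X_0^2)>0$. By dominated convergence,
$\int(z^{-3}-w_-^{-3})dz$ tends to a positive constant. This integral is a
lower bound for $I$, so $E\le-c\,\ell$ with $c>0$ independent of $Y$. Since
$\ell\to\infty$, we have proved the following.

\medskip\noindent{\bf (B)} {\it Suppose that (\ref{crit}) holds. For every
$\phi_0>0$ there are admissible data with $|\Phi|\le\phi_0$ and arbitrarily
negative energy. They are smooth, time-symmetric and defined on the half
space. They contain no further matter, their scalar has compact support, and
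they satisfy the junction conditions (\ref{junc}).}

\section{Stability criterion}

It remains to find a function $W$ near $\Phi=0$ whenever (\ref{crit}) fails.
There are three cases.

(i) Suppose that $p$ is even and $v>0$. Take $W=\lambda$, for which
$V-V_W=U$.

(ii) Suppose that $p\ge3$ and $pb>4$. Take $W=\lambda-C|\Phi|^p$, which is
$C^2$. Since $2p-2\ge p+1$,
\[
 V-V_W=v\Phi^p+C(pb-4)|\Phi|^p+O(|\Phi|^{p+1}),
\]
and we choose $C(pb-4)>|v|$.

(iii) Suppose that $p=2$ and $b>2$. Take $W=3+\Phi^2-C|\Phi|^3$. Then
$W\le\lambda$ near 0, and
\[
 V-V_W=\tfrac12\nu^2\Phi^2+2C|\Phi|^3+\tfrac16V'''(0)\Phi^3+O(\Phi^4).
\]
We choose $12C>|V'''(0)|$.

In each case (\ref{W}) holds near 0, with $V>V_W$ for small $\Phi\neq0$.
Combining (A) and (B), we reach the main result.

\medskip\noindent{\bf (C)} {\it Let the potentials have the form (\ref{pot}),
with $U$ as in (\ref{U}). If (\ref{crit}) holds, the energy of admissible data
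with $|\Phi|\le\phi_0$ is unbounded below for every $\phi_0>0$. If
(\ref{crit}) fails, there is a $\phi_0>0$ such that all admissible data with
$|\Phi|\le\phi_0$ have $E\ge|P|$, and $E=0$ only for data which are locally a
slice of the RS vacuum.}\medskip

No smallness of the metric, of $\Pi$ or of $\nabla\Phi$ is assumed. If
$U\equiv0$, then $W=\lambda$ gives $E\ge|P|$. So every pair of analytic
potentials of the form (\ref{pot}) is covered.

As a first application, take the model of \cite{GN},
$V=-6+\frac12M^2\Phi^2$ and $\lambda=3+\frac12b\,\Phi^2$. Here
\beq
 U=\tfrac12\left[\nu^2-(b-2)^2\right]\Phi^2+\tfrac16b^2\Phi^4 .
\eeq
For $b<2-\nu$ the energy is unbounded below. This includes the pure tension
brane with $M^2<0$. For $b\ge2-\nu$, the function
$W=3+\frac12(2-\nu)\Phi^2$ satisfies (\ref{W}) on the whole real line, since
$V-V_W=\frac16(2-\nu)^2\Phi^4$. Thus in this model \emph{all admissible data,
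of any amplitude, have $E\ge|P|$ if and only if $b\ge2-\nu$.}

As a second application, keep the brane term
$\lambda=3+\frac12(2-\nu)\Phi^2$ of \cite{GN}, and add
$g_3\Phi^3+g_4\Phi^4+\cdots$ to $V$. The linear spectrum has no tachyon, but
now
\beq
 U=g_3\Phi^3+\left[g_4+\tfrac16(2-\nu)^2\right]\Phi^4+\cdots .
\eeq
If $g_3\ne0$, the energy at small amplitude is unbounded below exactly when
$M^2\ge-32/9$. If $g_3=0$ and $g_4<-(2-\nu)^2/6$, this happens exactly when
$M^2\ge-3$. So the scalars nearest to the Breitenlohner-Freedman bound are the
ones for which the quadratic brane term is always sufficient at small
amplitude.

This instability depends on the brane potential. For example, let $V=V_W$ with
$W=3+\frac12(2-\nu)\Phi^2+\Phi^3$ and $\nu>2/3$, so that $g_3=2-3\nu\neq0$.
With $\lambda=W$ we have $E\ge|P|$ at all amplitudes. If the cubic term is
dropped from $\lambda$, the linear spectrum is unchanged but the energy
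becomes unbounded below.

\section{Concluding remarks}

We have determined when the RS brane-world with one bulk scalar has positive
energy at small field amplitude. The bound tachyon of \cite{GN} is the first
member, $p=2$, of a sequence of instabilities. The member of order $p$ can
occur only for $b\le4/p$.

These thresholds have a simple AdS/CFT reading, which is heuristic and was not
used above. For $b=2-\nu>0$, the brane value $\phi$ of the scalar is a coupling
of mass dimension $b$. The vacuum energy which it induces in the CFT scales as
$|\phi|^{4/b}$, the same power as the non-analytic term of \cite{FHR}. The
local term $\phi^p$ dominates it when $pb<4$. At $pb=4$ the local term still
dominates by a logarithm, which is the factor $Y$ in (\ref{ratio}).

Three questions remain open. (i) Stability has been understood here in terms
of the energy. We have not followed the time evolution of the data in (B) or
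computed a decay rate. (ii) For general potentials at large amplitude,
(\ref{W}) is sufficient, but we do not claim that it is necessary. (iii) For
several scalars the inequality in (A) still holds, but a converse would have
to take account of the different directions of the flow generated by
$\lambda$.

\end{document}
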